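\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Zbar}{\overline{\Z}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\stmt}[2]{\par\medskip\noindent{\itshape #1. --- #2}\par\medskip}
\newcommand{\step}[1]{\par\medskip{\itshape #1.}\ }
\newcommand{\QED}{\hfill$\square$\par}

\begin{document}

\begin{center}
{\large\bfseries THE TATE CONJECTURE AT ONE PRIME\\[3pt] AND SEMISIMPLICITY AT ALL PRIMES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
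\end{center}
\bigskip

{\small\noindent
{\bf Abstract.} Moonen showed that in characteristic $0$ the algebraicity of $\ell$-adic Tate classes forces the Galois action on $\ell$-adic cohomology to be semisimple, for the same prime $\ell$. We prove that algebraicity at one prime gives semisimplicity at every prime, and also with coefficients in $\F_\ell$ and in $\Z_\ell$ for all but finitely many $\ell$. For a given variety and a suitable prime, algebraicity on one explicit power suffices. The underlying criterion is unconditional. It applies, for instance, to all but finitely many members of bounded degree in a Lefschetz pencil of hypersurfaces over a number field.
\medskip

\noindent
{\it Mathematics subject classification:} 14C25, 14F20, 11F80\par}
\bigskip

\noindent
Throughout, $K\subset\C$ is a finitely generated extension of $\Q$, with algebraic closure $\Kbar\subset\C$ and absolute Galois group $\Gamma_K$. ``Almost all'' means all but finitely many.

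Given a smooth projective variety $X$ over $K$ and an integer $i\geq0$, put $H=H^i(X(\C),\Q)$ and $b=\dim H$. For $\Lambda=\Q_\ell$, $\Z_\ell$ or $\F_\ell$, we denote by $H^i(X,\Lambda)$ the \'etale cohomology of $X_{\Kbar}$. We identify $H^i(X,\Q_\ell)$ with $H_\ell=H\otimes\Q_\ell$, and we let $G_\ell$ be the Zariski closure of the image of $\rho_\ell\colon\Gamma_K\to\GL(H_\ell)$.

The hypothesis of our main results is the algebraicity of Tate classes:
\begin{itemize}
\item[(T$_\ell$)] For all $n$, each element of $H^{2n}(X,\Q_\ell)(n)$ with finite $\Gamma_K$-orbit is a $\Q_\ell$-linear combination of classes of algebraic cycles on $X_{\Kbar}$.
\end{itemize}
The conclusions are three forms of semisimplicity:
\begin{itemize}
\item[(S1)] For every prime $\ell$, the $\Gamma_K$-module $H^i(X,\Q_\ell)$ is semisimple.
\item[(S2)] For almost all $\ell$, the $\Gamma_K$-module $H^i(X,\F_\ell)$ is semisimple.
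\item[(S3)] For almost all $\ell$, every $\Gamma_K$-stable saturated $\Z_\ell$-submodule of $H^i(X,\Z_\ell)$ has a $\Gamma_K$-stable complement.
\end{itemize}

Moonen \cite[Theorem 1]{Moonen} proved that if (T$_\ell$) holds for all $X$ and $K$, then every $H^i(X,\Q_\ell)$ is semisimple. Andr\'e \cite{AndreObs} recast the argument in terms of observable subgroups and stated a version that involves only the powers of $X$; see Remark (i). Both results concern a single prime. Cadoret, Hui and Tamagawa \cite{CHT} compare the Tate and semisimplicity conjectures over $\Q_\ell$ and over $\F_\ell$, but they pass from $\Q_\ell$ to $\F_\ell$ only in positive characteristic. We show that in characteristic $0$ one prime is enough for all three conclusions.

\stmt{Theorem 1}{Suppose there is one prime $\ell_0$ such that {\upshape(T$_{\ell_0}$)} holds for all $X$ and $K$. Then {\upshape(S1)}, {\upshape(S2)} and {\upshape(S3)} hold for all $X$, $K$ and $i$.}

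Much less is needed for an individual variety. Call $\ell_0$ {\it admissible} for $K$ if $K$ contains no CM field, or if every prime above $\ell_0$ of the largest CM subfield of $K$ is stable under complex conjugation. By Chebotarev's theorem, the admissible primes have positive density.

\stmt{Theorem 2}{Fix $X/K$, $i$ and a prime $\ell_0$. Then {\upshape(S1)}, {\upshape(S2)} and {\upshape(S3)} hold in each of the following cases.

{\upshape(a)} The $\Gamma_K$-module $H^i(X,\Q_{\ell_0})$ is semisimple, and {\upshape(T$_{\ell_0}$)} holds for $X^4$.

{\upshape(b)} The prime $\ell_0$ is admissible for $K$, and {\upshape(T$_{\ell_0}$)} holds for $X^N$, where $N=\max(4,\lfloor b/2\rfloor)$.}

Both theorems rest on a criterion in which no conjecture occurs. Reductive groups are allowed to be disconnected, and $G^\der$ denotes the derived group of the identity component $G^0$.

\stmt{Theorem 3}{Let $G\subset\GL(H)$ be a reductive group over $\Q$ such that $G_\ell\subset G_{\Q_\ell}$ for every $\ell$. If $G_{\ell_0}$ contains $G^\der_{\Q_{\ell_0}}$ for one prime $\ell_0$, then {\upshape(S1)}, {\upshape(S2)} and {\upshape(S3)} hold.}

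The idea is that a failure of semisimplicity puts the Galois image in a proper parabolic subgroup of $G^0$. Such a subgroup has more characters than $G^0$, and class field theory lets us detect them at $\ell_0$. With $\Q_\ell$-coefficients, this comparison is a form of Hui's theorem that the semisimple rank is independent of $\ell$ \cite{Hui13}. An analogue for semisimplified mod $\ell$ representations is in \cite{Hui15}. We give a direct argument that covers both cases. Our treatment of tame inertia follows Serre \cite{Serre72}, and the use of ultraproducts follows \cite{CHT}.

\step{Reduction to Theorem 3}
Theorem 1 follows from Theorem 2(a), since Moonen's theorem supplies the semisimplicity at $\ell_0$.

For Theorem 2, let $G\subset\GL(H)$ be the motivic Galois group of $h^i(X)$ over $K$, defined by means of motivated cycles \cite{Andre}. It is reductive and contains $G_\ell$ for every $\ell$. We regard $H^{\otimes m}$ as a summand of $H^{mi}(X^m(\C),\Q)$. Poincar\'e duality and hard Lefschetz give an isomorphism of motives $H^\vee\cong H(i)$. If an element of $H_\ell^{\otimes m}(mi/2)$ is a linear combination of algebraic classes, then $G^0$ preserves the line it spans. If such an element lies in $H_\ell^{\otimes 2m}(mi)\cong\End(H_\ell^{\otimes m})$, then $G^0$ fixes it. Note also that (T$_\ell$) for one power of $X$ implies (T$_\ell$) for all lower powers.

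Assume (a). We use the argument of Larsen's alternative \cite{Katz}. Let $\mathfrak h\subset\mathfrak g\subset\End(H_{\ell_0})$ be the Lie algebras of $G_{\ell_0}$ and $G_{\Q_{\ell_0}}$. Since $G_{\ell_0}$ is reductive, there is a $\Gamma_K$-equivariant projector of $\End(H_{\ell_0})$ onto $\mathfrak h$. It is a Tate class on $X^4$, so it commutes with $G^0$. Hence $\mathfrak h$ is an ideal of $\mathfrak g$. A simple ideal of $\mathfrak g$ that is not contained in $\mathfrak h$ commutes with $\mathfrak h$, and therefore consists of Tate classes on $X^2$. These are fixed by $G^0$, so the ideal is central, which is absurd. Thus $G_{\ell_0}\supset G^\der_{\Q_{\ell_0}}$, and Theorem 3 applies.

Assume (b). It suffices to prove that $H_{\ell_0}$ is semisimple, and for this we adapt the determinant argument of \cite{Moonen}. Let $V\subset H_{\ell_0}$ be a subrepresentation of dimension $m$. It has a stable complement if and only if $V^\perp$ has one, so we may suppose that $m\leq b/2$.

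Let $k$ be the algebraic closure of $\Q$ in $K$, and extend $X$ to a smooth projective family over a smooth $k$-variety $S$ with function field $K$. The connected algebraic monodromy group over $S_{\Qbar}$ is semisimple \cite[4.2.9]{HodgeII}, so $\det V$ has finite order on $\pi_1(S_{\Qbar})$. Its projection $\psi$ to a torsion-free factor of finite index in $\Z_{\ell_0}^\times$ is therefore a character of $\Gamma_k$, and $\psi$ is unramified outside $\ell_0$. By \cite{Faltings}, applied to a closed fibre, $\psi$ is Hodge--Tate. So for each prime $\lambda\mid\ell_0$ of $k$ there is an integer $n_\lambda$ such that $\psi=\chi^{n_\lambda}$ on an open subgroup of the inertia group, where $\chi$ is the cyclotomic character.

For $\sigma\colon k\to\Qbar_{\ell_0}$ inducing $\lambda$, put $n_\sigma=n_\lambda$. By reciprocity, $\prod\sigma(u)^{n_\sigma}=1$ for $u$ in a subgroup of finite index in $\mathcal O_k^\times$. The families $(n_\sigma)$ with this property were determined by Artin and Weil; see \cite[II.3]{SerreAb}. If $k$ has no CM subfield, they are constant. Otherwise let $E$ be its largest CM subfield, with complex conjugation $c$. Then $n_\sigma=\nu(\sigma|_E)$ for a function $\nu$ such that $\nu(\tau)+\nu(\tau c)$ does not depend on $\tau$. In our case $\nu$ is invariant under $\Gal(\Qbar_{\ell_0}/\Q_{\ell_0})$, and admissibility says that $\tau$ and $\tau c$ lie in the same orbit. Hence $n_\sigma$ is again a constant $n$.

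By class field theory, $\psi\chi^{-n}$ has finite order, and $n=-mi/2$ for reasons of weight. So $(\wedge^mV)(mi/2)$ is spanned by a Tate class on $X^m$. It follows that $G^0$ preserves $\wedge^mV$, and hence $V$. Choose a $G^0$-equivariant projector onto $V$. It commutes with an open subgroup of $\Gamma_K$, and averaging makes it $\Gamma_K$-equivariant. This reduces (b) to (a).

\step{Fields of coefficients}
From now on the hypotheses are those of Theorem 3. Let $L\subset H$ be the image of the integral cohomology, and let $\bar\rho_\ell$ be the representation of $\Gamma_K$ on $L/\ell L$. For almost all $\ell$ we have $H^i(X,\Z_\ell)=L\otimes\Z_\ell$ and $H^i(X,\F_\ell)=L/\ell L$. Fix embeddings $\Qbar\to\Qbar_\ell$ and a maximal torus $T$ of $G^0_{\Qbar}$. Let $T^\der\subset T$ be the corresponding maximal torus of $G^\der_{\Qbar}$.

Let $\U$ be a non-principal ultrafilter on the set of primes. We say that a property holds for {\it most} $\ell$ if it holds on a set belonging to $\U$. The ultraproduct $O=\prod_\U\Zbar_\ell$ is a henselian valuation ring containing $\Qbar$. Its fraction field $\Omega=\prod_\U\Qbar_\ell$ and its residue field $\prod_\U\Fbar_\ell$ are algebraically closed of characteristic $0$. The group $\widetilde\Delta=\prod_\U\rho_\ell(\Gamma_K)$ is a subgroup of $G(O)$.

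We treat the following two cases together:
\begin{itemize}
\item[(A)] $C=\Qbar_\ell$ for a fixed prime $\ell$, and $\Delta=\rho_\ell(\Gamma_K)$;
\item[(B)] $C=\prod_\U\Fbar_\ell$, and $\Delta=\prod_\U\bar\rho_\ell(\Gamma_K)$, the reduction of $\widetilde\Delta$.
\end{itemize}
In either case there is a homomorphism $\rho\colon\Gamma_K\to\Delta\subset G(C)$. In case (B), every subspace of a tensor space built on $H_C$ is an ultraproduct of subspaces defined over the fields $\Fbar_\ell$. By \L o\'s's theorem, it is $\Delta$-stable if and only if most of these subspaces are $\Gamma_K$-stable. Likewise, an endomorphism commutes with $\Delta$ if and only if most of its components commute with $\Gamma_K$. The same holds for $\widetilde\Delta$ over $\Omega$.

\stmt{Proposition}{In both cases, $\Delta\cap G^0(C)$ lies in no proper parabolic subgroup of $G^0_C$, and its Zariski closure contains a maximal torus of $G^\der_C$.}

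\step{Passage to a number field}
Both assertions pass from a subgroup of $\Delta$ to $\Delta$ itself. Extend $X$ to a smooth projective family over a smooth variety $S$ with function field $K$, so that all $\rho_\ell$ factor through $\pi_1(S)$. By \cite[10.6]{SerreMW} there is a closed point $s\in S$ whose Galois group has the same image under $\rho_{\ell_0}$ as $\pi_1(S)$. An \'etale path identifies the cohomology of the fibre at $s$ with that of $X$, for all $\ell$ at once. Replacing $X$ by this fibre, and keeping $L$, $H$ and $G$, we may assume in the proof of the Proposition that $K$ is a number field.

The hypothesis on $G_{\ell_0}$ is unaffected by a finite extension of $K$. We may therefore also assume the following.
\begin{itemize}
\item[(1)] The field $K$ is totally imaginary.
\item[(2)] Every $G_\ell$ is connected. Indeed, the kernel of $\Gamma_K\to\pi_0(G_\ell)$ does not depend on $\ell$, by a theorem of Serre; see \cite[Proposition 6.14]{LP92}. In particular $\Delta\subset G^0(C)$.
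\item[(3)] For every $\ell$, the inertia groups at primes not dividing $\ell$ act unipotently on $H_\ell$. Indeed, at each of the finitely many primes of bad reduction, an open subgroup of inertia that is independent of $\ell$ does so \cite[Proposition 6.3.2]{Berthelot}.
\end{itemize}

Call a prime $v$ of $K$ {\it good} if $X$ has good reduction at $v$ and $v\nmid\ell_0$; in case (A) we also require $v\nmid\ell$. For each good $v$ choose a geometric Frobenius element $F_v\in\Gamma_K$. Write $\ch$ for the characteristic polynomial on $H$. By \cite{WeilI}, for every $e\geq1$,
\[
\ch\bigl(\rho(F_v)^e\bigr)=\ch\bigl(\rho_{\ell_0}(F_v)^e\bigr)\in\Z[t].\tag{4}
\]

\stmt{Lemma}{Let $P\subset\GL(H_C)$ be an algebraic subgroup containing $\Delta$, and let $\psi$ be a character of $P$. There exist an integer $M\geq1$ and integers $n_\sigma$, indexed by the embeddings $\sigma\colon K\to C$, such that
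\[
\psi\bigl(\rho(F_v)\bigr)=\prod_\sigma\sigma(a)^{n_\sigma}
\]
whenever $v=(a)$ is a good prime with $a\equiv1\bmod M$.}

\noindent{\it Proof.}
As a representation of $P$, the character $\psi$ is a subquotient of $H_C^{\otimes p}\otimes(H_C^\vee)^{\otimes q}$ for some $p$ and $q$. In case (A), it follows from \cite{Faltings} that $\psi\circ\rho$ is Hodge--Tate at the primes above $\ell$. By Tate's theorem it is then locally algebraic, which gives the assertion; see \cite[III.1.2 and III.2.2]{SerreAb}.

In case (B), we have $\psi\circ\rho=(\psi_\ell)$, where for most $\ell$ the character $\psi_\ell\colon\Gamma_K\to\Fbar_\ell^\times$ is a subquotient of $\bar\rho_\ell^{\otimes p}\otimes(\bar\rho_\ell^\vee)^{\otimes q}$ over $\Fbar_\ell$. By (3), $\psi_\ell$ is unramified outside $\ell$. Put $B=(p+q)i$. Discarding finitely many $\ell$, we may assume that $\ell>2B+1$, that $\ell$ is unramified in $K$, that $X$ has good reduction above $\ell$, and that $H^i(X,\F_\ell)=L/\ell L$.

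Let $w\mid\ell$ be a prime of $K$, with residue degree $f$ and inertia group $I_w$. Let $\theta_h$, for $h\geq1$, be a norm-compatible system of fundamental characters of $I_w$, with $\theta_h$ of level $h$ \cite[\S1]{Serre72}. Serre's conjecture on tame inertia, which is a theorem \cite[Th\'eor\`eme 1.2]{Caruso}, says here that every Jordan--H\"older factor of the $I_w$-module $H^i(X,\F_\ell)^\vee\otimes\Fbar_\ell$ is a character
\[
\theta_h^{\,d_0+d_1\ell+\dots+d_{h-1}\ell^{h-1}}\tag{5}
\]
with $0\leq d_j\leq i$. Replacing $h$ by a multiple just repeats the digits. Hence $\psi_\ell|_{I_w}$ has the form (5), with $f\mid h$ and $|d_j|\leq B$.

This character extends to the decomposition group, so it equals its $\ell^f$-th power. Reading indices modulo $h$, we get
\[
\sum_{j=0}^{h-1}(d_j-d_{j-f})\,\ell^j\equiv0\pmod{\ell^h-1}.
\]
Since $|d_j-d_{j-f}|\leq\ell-2$, the sum is zero, and then so is each term. Thus (5) holds with $h=f$ and $|d_j|\leq B$.

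Under local class field theory, $\theta_f^{\pm1}$ corresponds to the reduction of units modulo $w$, followed by an embedding of the residue field in $\Fbar_\ell$ \cite[1.5]{Serre72}. Global reciprocity and (1) now give integers $n_\tau$ with $|n_\tau|\leq B$, indexed by the ring homomorphisms $\tau\colon\mathcal O_K\to\Fbar_\ell$, such that
\[
\psi_\ell(F_v)=\prod_\tau\tau(a)^{n_\tau}
\]
for all good primes $v=(a)$ not dividing $\ell$. Each $\sigma\colon K\to C$ is represented by a family $(\sigma_\ell)$ of such homomorphisms, and for most $\ell$ the $\sigma_\ell$ run exactly once through all $\tau$. The integers $n_{\sigma_\ell}$ are bounded, so they take a single value $n_\sigma$ for most $\ell$. The Lemma follows, with $M=1$. \QED

\step{Proof of the Proposition}
Let $R$ be the Zariski closure of $\Delta$, and put $e=[R:R^0]$. Let $P$ be any parabolic subgroup of $G^0_C$ that contains $R$, possibly $G^0_C$ itself. After conjugating by an element of $G^0(C)$, we may assume that $T_C\subset P$ and that $T_C$ contains a maximal torus $T_R$ of $R$. Like every subtorus of $T_C$, the torus $T_R$ is defined over $\Qbar$.

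Let $\psi_1,\dots,\psi_s$ be a basis of the character group of $P$, and write $\Psi=(\psi_1,\dots,\psi_s)$. The map $\ch$ from $T$ to the variety of monic polynomials of degree $b$ with nonzero constant term is finite. Therefore
\[
\Sigma=\bigl\{\bigl(\ch(x),\Psi(x)\bigr) : x\in T_R\bigr\}
\]
is a closed subvariety of the product of this variety with $\mathbb G_m^s$, and it is defined over $\Qbar$. The semisimple part of $\rho(F_v)^e$ is conjugate in $R^0$ to an element of $T_R$. So (4) and the Lemma yield $M$ and integers $n_{j,\sigma}$ such that
\[
\Bigl(\ch\bigl(\rho_{\ell_0}(F_v)^e\bigr),\ \bigl(\textstyle\prod_\sigma\sigma(a)^{e\,n_{j,\sigma}}\bigr)_{j}\Bigr)\in\Sigma(\Qbar)\tag{6}
\]
for all good primes $v=(a)$ with $a\equiv1\bmod M$.

The coordinates in (6) are algebraic numbers, and we now view them in $\Qbar_{\ell_0}$. Let $g$ lie in the commutator subgroup of $\Gamma_K$. For each $n$, let $K_n$ be the compositum of the ray class field of modulus $M\ell_0^n$ and the field cut out by $L/\ell_0^nL$. Chebotarev's theorem gives a good prime $v_n$ such that $F_{v_n}$ is conjugate to $g$ in $\Gal(K_n/K)$. Since $g$ acts trivially on the ray class field, $v_n=(a_n)$ with $a_n\equiv1\bmod M\ell_0^n$. Letting $n$ tend to infinity in (6), we find that
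\[
\bigl(\ch(\rho_{\ell_0}(g)^e),\,1\bigr)\in\Sigma(\Qbar_{\ell_0}).
\]

The Zariski closure of the set of these elements $\rho_{\ell_0}(g)$ is the derived group of $G_{\ell_0}$, which contains $G^\der$. As every element of $T^\der$ is an $e$-th power, we conclude that
\[
\ch(T^\der)\subset\ch(T_R\cap\ker\Psi).
\]
Hence $\dim(T_R\cap\ker\Psi)\geq\dim T^\der$. On the other hand, $(T\cap\ker\Psi)^0$ is a maximal torus of the derived group of a Levi subgroup of $P$. It is contained in $T^\der$, and it equals $T^\der$ only if $P=G^0_C$. It follows that $P=G^0_C$ and $T^\der\subset T_R$. \QED

\step{Proof of {\upshape(S1)} and {\upshape(S2)}}
We return to the original field $K$. By \cite{BT}, a closed subgroup of $G^0_C$ with nontrivial unipotent radical lies in a proper parabolic subgroup. The Proposition therefore shows that the Zariski closure of $\Delta$ is reductive. As $C$ has characteristic $0$, the $\Delta$-module $H_C$ is semisimple. Case (A) gives (S1).

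Suppose that for infinitely many $\ell$ there is a submodule $V_\ell\subset L/\ell L$ without a stable complement. Choose $\U$ to contain this set of primes. In case (B), the subspace $\prod_\U(V_\ell\otimes\Fbar_\ell)$ of $H_C$ is the image of a $\Delta$-equivariant projector. For most $\ell$, its component at $\ell$ is a $\Gamma_K$-equivariant projector onto $V_\ell\otimes\Fbar_\ell$. Being such a projector amounts to a system of linear equations over $\F_\ell$, so there is also a solution over $\F_\ell$. This contradiction proves (S2).

\step{Proof of {\upshape(S3)}}
We use a maximal torus with good reduction, in the spirit of \cite[\S1]{LP95}. Suppose that for infinitely many $\ell$ there is a stable saturated submodule $V_\ell\subset L\otimes\Z_\ell$ without a stable complement, and choose $\U$ to contain these primes. Put $V=\prod_\U(V_\ell\otimes\Qbar_\ell)\subset H_\Omega$, and let $R$ now be the stabilizer of $V$ in $G_\Omega$. It contains $\widetilde\Delta$.

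Apply case (A) of the Proposition to each $\ell$, and pass to the ultraproduct. We find that $R\cap G^0_\Omega$ lies in no proper parabolic subgroup, and that $R$ contains a conjugate of $T^\der$. In particular, $R$ is reductive.

The group $\widetilde\Delta_0=\widetilde\Delta\cap R^0(\Omega)$ has finite index in $\widetilde\Delta$. By case (B), the Zariski closure of its reduction contains a maximal torus of $G^\der_C$. Hence some $\gamma\in\widetilde\Delta_0$ has regular semisimple reduction. Let $T^{\rm reg}\subset T$ be the open set on which no root takes the value $1$. The conjugation map $G^0\times T^{\rm reg}\to G^0$ is smooth, and $O$ is henselian. So after conjugating everything by an element of $G^0(O)$, which preserves $H\otimes O$, we may assume that $\gamma\in T^{\rm reg}(O)$.

Let $T_1$ be a maximal torus of $R^0$ containing $\gamma$. Then $T_1\subset T_\Omega$, because $\gamma$ is regular. Since $T_1$ contains a maximal torus of $G^\der_\Omega$, it contains $T^\der_\Omega$. Consequently $R^0$ is normalized by $T_\Omega$, and it is generated by $T_1$ and by root subgroups for $T$. Thus $R^0$ is defined over $\Qbar$.

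Write $H\otimes\Qbar=\bigoplus_j W_j\otimes M_j$, where the $W_j$ are distinct irreducible representations of $R^0$ and the $M_j$ are multiplicity spaces. Then $V=\bigoplus_j W_j\otimes N_j$ for certain subspaces $N_j\subset M_j\otimes\Omega$. Finitely generated torsion-free modules over a valuation ring are free, so $N_j\cap(M_j\otimes O)$ is a direct summand of $M_j\otimes O$. We obtain an $R^0$-equivariant projector onto $V$ that preserves $H\otimes O$. As $O$ contains $\Q$, we can average it over $\widetilde\Delta/\widetilde\Delta_0$ to make it commute with $\widetilde\Delta$.

Undo the conjugation. For most $\ell$ we then have a $\Gamma_K$-equivariant projector of $L\otimes\Zbar_\ell$ onto $V_\ell\otimes\Zbar_\ell$. Its matrix entries lie in the ring of integers $A$ of a finite extension of $\Q_\ell$. Applying a $\Z_\ell$-linear retraction $A\to\Z_\ell$ to these entries gives an equivariant projector of $L\otimes\Z_\ell$ onto $V_\ell$. This contradiction proves (S3), and completes the proof of Theorems 1, 2 and 3. \QED
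\medskip

\noindent
{\it Remarks.} --- (i) In \cite[\S2]{AndreObs} it is stated, for arbitrary $K$ and $\ell$, that (T$_\ell$) for all powers of $X$ implies that $H_\ell$ is semisimple. We have not used this, because we could not follow the reduction to $K=\Q$. That step takes the image of an observable subgroup under a projection, and observability can be lost in this way: the stabilizer of $e_1\otimes e_1$ in $\SL_2\times\SL_2$ projects onto a Borel subgroup. Theorem 2(b) proves the statement for admissible $\ell$. It also shows, for every $K$, that if the powers of $X$ satisfy (T$_\ell$) for all $\ell$, then $X$ satisfies (S1).

(ii) Our method cannot lower the exponent $4$ in Theorem 2(a). The groups $\mathrm{Spin}_7\subset\mathrm{SO}_8$ have the same tensor invariants in degrees at most $3$. The first contains the subgroup $\SL_4$ of the same rank, and this subgroup lies in a proper parabolic subgroup of $\mathrm{SO}_8$.

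(iii) Properties (S1) and (S3) give an adelic form of semisimplicity. There is an integer $d\geq1$ such that, for every $\ell$, every subrepresentation of $H_\ell$ is the image of an equivariant projector in $d^{-1}\End(L\otimes\Z_\ell)$. For the finitely many primes excluded in (S3), embed the image of $\Z_\ell[\Gamma_K]$ in a maximal order of the semisimple algebra it spans, and use that lattices over a maximal order are projective.

(iv) We do not prove that (T$_{\ell_0}$) implies (T$_\ell$) for every $\ell$. The Proposition leaves open that $G_\ell\cap G^\der$ is a proper subgroup of maximal rank, such as $\SL_2\times\SL_2\subset\mathrm{Sp}_4$. Nor do we settle whether algebraicity implies semisimplicity in characteristic $p$, where \cite[Theorem 2]{Moonen} assumes in addition that homological and numerical equivalence coincide.
\bigskip

The hypothesis of Theorem 3 can sometimes be checked without any information about cycles. In the following unconditional result, the point is that one finite set of exceptions serves for all primes $\ell$.

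\stmt{Theorem 4}{Let $S$ be a smooth geometrically connected curve over a number field $k\subset\C$, and let $f\colon\mathcal X\to S$ be smooth and projective. Suppose that the local system $R^if_*\C$ on $S(\C)$ is multiplicity free. Then for each $D\geq1$, properties {\upshape(S1)}, {\upshape(S2)} and {\upshape(S3)} hold for the fibres of $f$ at almost all closed points of degree at most $D$.}

\noindent{\it Proof.}
Let $H$ be the $i$-th rational cohomology of a closed fibre, and let $M\subset\GL(H)$ be the Zariski closure of the monodromy group. The group $M^0$ is semisimple \cite[4.2.9]{HodgeII}, and by hypothesis the centralizer $Z$ of $M$ is a torus. The normalizer $G$ of $M$ satisfies $G^0=M^0Z$, so it is reductive and $G^\der=M^0$. It contains the $\ell$-adic image of $\pi_1(S)$ for every $\ell$.

Fix a prime $\ell_0$. The $\ell_0$-adic image of the geometric fundamental group has perfect Lie algebra. By \cite[Theorem 1.1]{CT}, for almost all closed points $s$ of degree at most $D$, the $\ell_0$-adic image of $\Gamma_{k(s)}$ is therefore open in that of $\pi_1(S)$. Its Zariski closure then contains $M^0$, and Theorem 3 applies. \QED
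\medskip

Since the vanishing cohomology of a Lefschetz pencil is absolutely irreducible, Theorem 4 applies to the smooth members of any Lefschetz pencil of hypersurfaces in projective space.

\end{document}
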